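\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title[Root systems and high degree cohomology]{Root systems, Delaunay polytopes and the high degree cohomology of arithmetic subgroups of $SL_n/\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

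\subjclass[2020]{Primary 11F75; Secondary 11H55, 19D50, 20J06}

\begin{abstract}
Rognes conjectured that the common basis complex of $\Z^n$ is $(2n-4)$-connected. This would imply that, in the $n-1$ highest degrees and for arbitrary coefficients, the cohomology of a torsion-free subgroup of finite index in $SL_n(\Z)$ is assembled from proper Levi subgroups.

We show that the conjecture follows, for all $n$, from a statement about generators of the kind proposed by Charlton, Radchenko and Rudenko: the top homology of the complex is generated by cycles supported on root systems of type $A$. We prove this statement, with integral coefficients, in ranks at most six. The proof uses a covering indexed by a class of linear forms modulo $2$ and the geometry of centrally symmetric Delaunay polytopes.

Consequently Rognes' conjecture for $\Z$ holds for $n\le 7$, and the complex is $(n+3)$-connected for all $n\ge 7$. As an application, the vanishing conjecture of Church, Farb and Putman holds in codimension at most five with coefficients in $\Z[1/(n+1)!]$.
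\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{ }
Let $\Gamma$ be a torsion-free subgroup of finite index in $SL_n(\Z)$, $n\ge2$. Its cohomological dimension is $\cd(\Gamma)=\binom n2$, and Borel--Serre duality \cite{BS} provides, for any $\Gamma$-module $M$, isomorphisms
\begin{equation}\label{duality}
H^{\cd(\Gamma)-i}(\Gamma,M)\cong H_i(\Gamma,\St_n\otimes M),
\end{equation}
where $\St_n$ is the Steinberg module. For $i=0$ and finite-dimensional complex coefficients, Schwermer \cite{Sch} showed by automorphic methods that only Levi subgroups with blocks of size at most three contribute. One would like to know to what extent the cohomology below the top degree is also governed by Levi subgroups, and whether this persists for torsion coefficients, where automorphic forms give no information.

The precise form of this question is due to Rognes \cite{Ro}. The \emph{common basis complex} $\CB_n$ has the proper non-zero summands of $\Z^n$ as vertices. A set of summands is a simplex if each of them is spanned by a subset of one and the same basis. Rognes conjectured that $\CB_n$, and its analogue over any Euclidean or local ring, is $(2n-4)$-connected. Br\"uck, Miller and Piterman \cite{BMP} have recently disproved this for fifteen quadratic number rings. For $\Z$ they record the conjecture as known for $n\le4$, and as open in general.

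\begin{theorem}\label{main}
For $n\ge4$ the complex $\CB_n$ is $\min(2n-4,\,n+3)$-connected. In particular, Rognes' connectivity conjecture for $\Z$ holds in all ranks $n\le7$.
\end{theorem}

\subsection{ }
The theorem is obtained by relating the connectivity of $\CB_n$ to the structure of its top homology in smaller ranks. Let $V$ be a lattice of rank $n$. A \emph{line} is a summand of rank one. A finite set $\sigma$ of lines is \emph{connected} if it spans $V_\Q$ and there is no decomposition $V=V_1\oplus V_2$ into non-zero summands such that each line of $\sigma$ lies in $V_1$ or in $V_2$. Let $\cQ(V)$ be the oriented chain complex of the simplex on all lines, modulo the sets which are not connected, with $\sigma$ placed in degree $|\sigma|-n$. For $n\ge2$ one has (Lemma \ref{CB})
\begin{equation}\label{shift}
H_d(\cQ(V))\cong\tilde H_{n+d-2}(\CB_n).
\end{equation}
Thus Rognes' conjecture says that $\cQ(V)$ has no homology below degree $n-1$.

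Given a basis $X$ of $V$, let $K(X)$ be the set of lines spanned by the vectors $x$ and $x-x'$, where $x\ne x'$ lie in $X$. This is a root system of type $A_n$. A \emph{root class} is an element of $H_{n-1}(\cQ(V))$ represented by a cycle which involves only the lines of one set $K(X)$. Consider the assertion
\[
(\mathrm G_r)\qquad H_{r-1}(\cQ(\Z^r))\ \text{is generated by root classes.}
\]
Generators of this kind were proposed by Charlton, Radchenko and Rudenko \cite[Conjecture 3]{CRR}, who used their conjecture as a second hypothesis alongside that of Rognes. It turns out that the assertions $(\mathrm G_r)$ imply Rognes' conjecture.

\begin{theorem}\label{reduction}
If $(\mathrm G_r)$ holds for all $r\le m$, then $H_d(\cQ(\Z^n))=0$ for every $n$ and every $d<\min(n-1,m)$.
\end{theorem}

The main work of the paper lies in the following result.

\begin{theorem}\label{generation}
The assertion $(\mathrm G_r)$ holds for $r\le6$.
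\end{theorem}

We return to cohomology. The finite sets of lines which span $\Q^n$ generate a resolution $\cS$ of $\St_n$, due to Lee and Szczarba \cite{LS}. Those which are not connected generate a subcomplex $\cD$, with $\cS/\cD=\cQ(\Z^n)$. It is the sum of the corresponding resolutions for the Levi subgroups attached to the decompositions $\Z^n=V_1\oplus V_2$.

\begin{corollary}\label{cohomology}
Let $0\le i\le\min(n-2,5)$.
\begin{enumerate}
\item For every torsion-free subgroup $\Gamma\subset SL_n(\Z)$ of finite index and every $\Gamma$-module $M$, the natural map $H_i(\cD\otimes_\Gamma M)\to H^{\cd(\Gamma)-i}(\Gamma,M)$ is surjective. It is bijective if $i<\min(n-2,5)$.
\item One has $H^{\binom n2-i}\bigl(SL_n(\Z),\Z[1/(n+1)!]\bigr)=0$.
\end{enumerate}
\end{corollary}

Sections \ref{lines} and \ref{contraction} contain the general formalism and the proof of Theorem \ref{reduction}. Theorem \ref{generation} is proved in Sections \ref{covering}, \ref{odd} and \ref{assembly}, and the remaining statements are deduced in Section \ref{applications}. We do not settle Rognes' conjecture for $n\ge8$. In Section \ref{conclude} we explain where the method stops and compare it with earlier work.

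\specialsection*{Notation and conventions}

(1) A lattice is a free abelian group $V$ of finite rank, and $V^*$ is its dual. We identify a line with either of its two primitive vectors. Sets of lines in which only spanning is at issue are understood to span over $\Q$.

(2) Homology has integral coefficients unless stated otherwise. For a chain complex $\cC$ of free abelian groups in non-negative degrees, $e(\cC)$ is the least degree with non-zero homology, or $\infty$. If $e(\cC_i)\ge d_i$, then $e(\bigotimes\cC_i)\ge\sum d_i$, and the homology in degree $\sum d_i$ is $\bigotimes H_{d_i}(\cC_i)$.

(3) For $v\in V$ we regard $v^2\in\mathrm{Sym}^2V$ as the quadratic form $\psi\mapsto\psi(v)^2$ on $V^*$. A quadratic form on $V$ is a linear form on $\mathrm{Sym}^2V_\R$.

\section{Sets of lines and their homology}\label{lines}

We attach a chain complex to each set of lines, and we identify the complex $\cQ(V)$.

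\subsection{Components}
A \emph{partial decomposition} of $V$ is a non-empty set $\bW=\{W_1,\dots,W_t\}$ of non-zero summands whose sum is direct and is again a summand. We write $\bW\le\bW'$ if every member of $\bW$ lies in a member of $\bW'$. A finite non-empty set $\sigma$ of lines is \emph{carried} by $\bW$ if each of its lines lies in some $W_i$.

There is a smallest $\bW$ which carries $\sigma$. To see this, we may replace $V$ by the summand spanned by $\sigma$. The projections belonging to the decompositions which carry $\sigma$ then have all lines of $\sigma$ as eigenlines. Hence they commute, and the decompositions have a common refinement. The members of the smallest $\bW$ are the \emph{components} of $\sigma$. The set $\sigma$ is connected in a summand $W$ if $W$ is its only component.

Let $Y$ be a simplicial complex whose vertices are lines of $V$. We denote by $Y(\bW)$ the subcomplex of simplices carried by $\bW$, and we abbreviate $Y(\{W\})$ to $Y(W)$. Let $\cQ(Y,W)$ be the chain complex of $Y(W)$ modulo the simplices which are not connected in $W$, graded by $|\sigma|-\rk W$. A set $\Omega$ of lines is identified with the complex of all its finite subsets. We write $H_d(Y,W)$ and $e(Y,W)$ for the homology and the invariant $e$ of $\cQ(Y,W)$. If $\cL$ is the set of all lines, then $\cQ(\cL,V)=\cQ(V)$.

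\begin{lemma}\label{comparison}
Let $Y\subset Y'$. If $Y(\bW)\to Y'(\bW)$ is an isomorphism in homology for every $\bW$, then so is $\cQ(Y,V)\to\cQ(Y',V)$.
\end{lemma}

\begin{proof}
Filter the relative chain complex of $(Y'(\bW),Y(\bW))$ by the function $\sum(2\rk W_i'-1)$ of the set $\bW'$ of components. This function is strictly increasing in $\bW'$. The graded complex is a sum of pieces indexed by the $\bW'\le\bW$, and the piece for $\bW'$ does not depend on $\bW$. By induction on the value of the function, every piece is acyclic. The piece for $\{V\}$ is $\cQ(Y',V)/\cQ(Y,V)$, up to a shift.
\end{proof}

\subsection{The common basis complex}

\begin{lemma}\label{CB}
For $n\ge2$, the complex of non-connected sets of lines in $\Z^n$ is homotopy equivalent to $\CB_n$. Hence \eqref{shift} holds, and $\CB_n$ is simply connected for $n\ge4$.
\end{lemma}

\begin{proof}
Taking components maps the face poset of this complex to the poset of partial decompositions other than $\{\Z^n\}$. The inverse image of $\{\bW'\le\bW\}$ is the face poset of the simplex $\cL(\bW)$. By Quillen's fibre theorem the map is a homotopy equivalence. The target is homotopy equivalent to $\CB_n$ by the theorem of Br\"uck, Piterman and Welker \cite{BPW}. Since $\cL$ is contractible, \eqref{shift} follows. If $n\ge4$, then no set of at most three lines is connected, which gives the last assertion.
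\end{proof}

\section{Deletion and contraction}\label{contraction}

In this section we describe the effect of adding one line to a set of lines. The description is applied twice here, and once more in Section \ref{assembly}.

\subsection{Adding a line}
Let $\rk V\ge2$, let $\Omega$ be a set of lines, and let $w\notin\Omega$ be a line. Denote by $\bar\Omega$ the set of lines of $V/w$ which contain the image of a line of $\Omega$. A \emph{lift} of a summand $U\subset V/w$ is a summand $U'\subset V$ which maps isomorphically onto $U$.

\begin{lemma}\label{adding}
There are complexes $\cK(U)$ of free abelian groups, indexed by the non-zero summands $U$ of $V/w$, with the following properties.
\begin{enumerate}
\item The quotient $\cQ(\Omega\cup\{w\},V)/\cQ(\Omega,V)$ has a finite filtration with graded complex
\[
\bigoplus_{V/w=U_1\oplus\dots\oplus U_t}\cK(U_1)\otimes\dots\otimes\cK(U_t),
\]
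where the sum ranges over the unordered decompositions.
\item There is a long exact sequence, with sums over the lifts $U'$ of $U$,
\[
\bigoplus_{U'}H_d(\Omega,U')\to H_d(\bar\Omega,U)\to H_d(\cK(U))\to\bigoplus_{U'}H_{d-1}(\Omega,U')\to\cdots.
\]
\end{enumerate}
These constructions are natural with respect to inclusions of sets $\Omega$.
\end{lemma}

\begin{proof}
Let $\tilde\cQ(U)$ be the complex generated by the finite sets $\sigma\subset\Omega$ whose image $\bar\sigma$ is connected in $U$, graded by $|\sigma|-\rk U$. The projection $\tilde\cQ(U)\to\cQ(\bar\Omega,U)$ is an isomorphism in homology. Indeed, after filtering by $|\bar\sigma|$, the part lying over a given $\bar\sigma$ is a tensor product of chain complexes of non-empty simplices. The sets $\sigma$ which lie in a lift of $U$ generate the subcomplex $\bigoplus_{U'}\cQ(\Omega,U')$. We define $\cK(U)$ as the quotient. This gives (2).

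The complex in (1) is generated by the connected sets $\sigma\cup\{w\}$. Suppose that $\bar\sigma$ spans $V/w$, let $U_1,\dots,U_t$ be its components, and let $\sigma_i$ be the part of $\sigma$ over $U_i$. If $\sigma_1$ lies in a lift $U_1'$, then $\sigma\cup\{w\}$ is carried by $U_1'$ and the inverse image of $\bigoplus_{i>1}U_i$, so it is not connected. Conversely, suppose that it is carried by $V=V_1\oplus V_2$, with $w\subset V_1$ and $V_2\neq0$. Then the image of $V_2$ is a sum of components $U_i$, and the corresponding $\sigma_i$ lie in $V_2$, hence in lifts. Thus $\sigma\cup\{w\}$ is connected if and only if no $\sigma_i$ lies in a lift. Filtering by $t$ gives (1).
\end{proof}

A special case will be used repeatedly. Suppose that $w$ has a complement $V^0$ such that the lines of $\Omega$ in $V^0$ map onto $\bar\Omega$. Then the lift $U^0\subset V^0$ of $U$ satisfies $\cQ(\Omega,U^0)\cong\cQ(\bar\Omega,U)$, and therefore
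\begin{equation}\label{split}
H_d(\cK(U))\cong\bigoplus_{U'\ne U^0}H_{d-1}(\Omega,U').
\end{equation}

\subsection{Sets of height one}

\begin{lemma}\label{modular}
Let $\rk V=n$, let $0\ne\theta\in V^*$, and let $\Omega$ be a set of lines on which $|\theta|\le1$. Let $B$ be the set of vectors of $\Omega$ with $\theta=1$. Suppose that the line through $b-b'$ belongs to $\Omega$ for all $b\ne b'$ in $B$. Then $e(\Omega,V)\ge n-1$, and $H_{n-1}(\Omega,V)$ is generated by the images of the groups $H_{n-1}(K(X),V)$, where $X\subset B$ is a basis of $V$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\Omega_0$ be the part of $\Omega$ in $\ker\theta$, so that $\cQ(\Omega_0,V)=0$. Choose a well-ordering of $B$. For $w\in B$ let $\Omega_w$ consist of $\Omega_0$ and the predecessors of $w$.

When $w$ is added to $\Omega_w$, the hypothesis shows that \eqref{split} applies with $V^0=\ker\theta$. On a lift $U'\ne U^0$ the form $\theta$ is non-zero, so the induction hypothesis applies to the lines of $\Omega_w$ in $U'$. Hence $e(\cK(U))\ge\rk U$, and the quotient in Lemma \ref{adding}(1) has $e\ge n-1$. This proves the first assertion.

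By induction, the homology in degree $n-1$ of the graded complex is generated by tensors $h_1\otimes\dots\otimes h_t$. Here $h_i\in H_{\rk U_i-1}(K(X_i),U_i')$, and $X_i$ is a basis of $U_i'$ consisting of predecessors of $w$. The set $X=\{w\}\cup\bigcup X_i$ is a basis of $V$. Apply the preceding discussion to $K(X)$, with $w$ as last element. By naturality the given tensor comes from the graded complex for $K(X)$. It lifts to $H_{n-1}(K(X),V)$, because neither that graded complex nor $\cQ(K(X)\setminus\{w\},V)$ has homology in degree $n-2$. Induction over the filtration, and then over $w$, gives the second assertion.
\end{proof}

The set of all lines with $|\theta|\le1$ satisfies the hypothesis. So we obtain:

\begin{corollary}\label{heightone}
Let $0\neq\theta\in V^*$. A cycle of degree $n-1$ in $\cQ(V)$ which involves only lines with $|\theta|\le1$ represents a sum of root classes.
\end{corollary}

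\subsection{Proof of Theorem \ref{reduction}}
Call $\Omega$ a \emph{sublevel set} if there is a non-zero $\phi\in V^*$ such that $v\in\Omega$ and $|\phi(v')|<|\phi(v)|$ imply $v'\in\Omega$. The set of all lines is an example. We prove by induction on $n=\rk V$ that $e(\Omega,V)\ge\min(n-1,m)$ for every sublevel set. For $n=1$ there is nothing to show.

The lines in $\ker\phi$ give the zero complex. Add the other lines of $\Omega$ according to a well-ordering in which $|\phi|$ does not decrease. Let $w$ be the next line, with $\phi(w)=R>0$, and let $\Omega_w$ be the set obtained so far. It contains every line with $|\phi|<R$. Every vector of $V/w$ has a representative with $0\le\phi<R$, so $\bar\Omega_w$ is the set of all lines.

Let $U\subset V/w$ have rank $u$. The part of $\Omega_w$ in any lift $U'$ is a sublevel set. By induction both $e(\Omega_w,U')$ and $e(\bar\Omega_w,U)$ are at least $\min(u-1,m)$. If $u>m$, this gives $e(\cK(U))\ge m$.

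Suppose that $u\le m$, and let $X$ be a basis of $U$. Represent its elements by vectors with $0\le\phi<R$. These form a basis $X'$ of a lift $U'$, and their differences satisfy $|\phi|<R$. Hence $K(X')\subset\Omega_w$. It follows from $(\mathrm G_u)$ that
\[
\bigoplus_{U'}H_{u-1}(\Omega_w,U')\longrightarrow H_{u-1}(\bar\Omega_w,U)
\]
is surjective, so that $e(\cK(U))\ge u$.

Thus $e(\cK(U))\ge\min(u,m)$ in all cases. By Lemma \ref{adding}(1), each successive quotient has $e\ge\min(n-1,m)$. \qed

\section{The covering attached to a parity class}\label{covering}

In view of Corollary \ref{heightone}, we wish to cut a given cycle into pieces on each of which some linear form is bounded by one. We show that, in small rank, it suffices to use the forms in a single class modulo $2$. From now until the end of Section \ref{assembly}, the lattice $V$ has rank $r\le6$.

\subsection{Minimal vectors in a coset}
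Fix a homomorphism $\epsilon:V\to\Z/2$, and call a vector \emph{odd} or \emph{even} accordingly. Let $\Psi\subset V^*$ be the set of forms which reduce to $\epsilon$. For a non-empty subset $\tau\subset\Psi$ put
\[
\Omega_\tau=\{v\in\cL\mid|\psi(v)|\le1\ \text{for all}\ \psi\in\tau\}.
\]
Given a rational positive semi-definite form $q$ on $V^*$, let $D(q)$ be the set of points of $\Psi$ at which $q$ takes its minimum on $\Psi$. The form $v^2$ is minimal at $\psi$ exactly when $v\in\Omega_\psi$. Therefore, if a finite set $\sigma$ is contained in some $\Omega_\psi$ and all $c_v$ are positive, then
\begin{equation}\label{minimum}
\sum_{v\in\sigma}c_vv^2\ \text{is minimal at}\ \psi'\in\Psi\iff\sigma\subset\Omega_{\psi'}.
\end{equation}

Recall that a Delaunay polytope of a lattice is a full-dimensional polytope whose vertices are the lattice points on an ellipsoid without interior lattice points. It is \emph{extreme} if that ellipsoid is the only quadric through its vertices. We use the following theorem of Deza and Dutour \cite{DD}: \emph{the only extreme Delaunay polytopes of dimension at most six are the segment and the Schl\"afli polytope.} The latter has $27$ vertices, so it is not centrally symmetric.

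\begin{proposition}\label{squares}
Every rational positive semi-definite form $q$ on $V^*$ is a non-negative linear combination of forms $v^2$ with $v\in\Omega_{D(q)}$.
\end{proposition}

\begin{proof}
If $q$ is degenerate, it is a definite form on $W^*$ for a summand $W$. Since $\Psi$ maps onto the corresponding coset in $W^*$, we may replace $V$ by $W$. So let $q$ be definite. If $\epsilon=0$, then $D(q)=\{0\}$ and it suffices to diagonalize $q$. Let $\epsilon\ne0$, put $D=D(q)$, and let $T$ be the space of real quadratic forms which are constant on $D$. We use induction on the rank, and then on $\dim T$.

Let $h\in T$ be rational and not positive semi-definite. Let $t_0$ be the supremum of the $t$ for which $q+th$ is definite and has $D$ as its set of minimal points. Then $0<t_0<\infty$, and $q'=q+t_0h$ is semi-definite and minimal on $D$. If $q'$ is definite, it has an additional minimal point. Then $t_0$ is rational, and the space attached to $q'$ is contained in $T$ and does not contain $q$. Thus, provided that $t_0$ is also rational in the degenerate case, the induction hypothesis expresses $q'$ by vectors of $\Omega_{D(q')}\subset\Omega_D$.

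Suppose first that $D$ does not span $V^*_\Q$. Take $h=-u^2$, where $u$ is a line annihilated by $D$. Since $\det(q+th)$ is affine in $t$, the number $t_0$ is rational. As $u\in\Omega_D$, the equation $q=q'+t_0u^2$ proves the assertion.

Next suppose that $D$ spans and $\dim T\ge2$. Then $T$ contains a rational indefinite form $h$, and $q$ is a convex combination of the two forms $q'$ obtained from $h$ and $-h$. It remains to check rationality when $q'$ has a kernel $N\ne0$. For $\psi\in D$ and $x\in V^*$, the inequalities $q'(\psi\pm2x)\ge q'(\psi)$ say that $|q'(\psi,x)|\le q'(x)$. This extends to the closure of $N+V^*$. The identity component $N'$ of that closure is a rational subspace, and scaling $x\in N'$ gives $q'(\psi,N')=0$. Since $D$ spans, $N'=N$. So $N$ contains a rational vector $x\neq 0$, and $t_0=-q(x)/h(x)$ is rational.

Finally suppose that $D$ spans and $\dim T=1$. Since $D=-D$, a quadratic polynomial which vanishes on $D$ has no linear part. Hence the convex hull of $D$ is an extreme, centrally symmetric Delaunay polytope of the affine lattice $\Psi$. It follows that $r=1$, and in this case the assertion is clear.
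\end{proof}

\subsection{The covering}
Let $Z$ be the simplicial complex of those finite sets of lines which are contained in some $\Omega_\psi$, $\psi\in\Psi$.

\begin{proposition}\label{cover}
The inclusion $\cQ(Z,V)\to\cQ(V)$ is an isomorphism in homology.
\end{proposition}

\begin{proof}
We first show that $Z$ is contractible. Let $Y$ be a finite subcomplex with vertex set $\sigma$, and let $\Delta$ be the geometric simplex on $\sigma$. For $t\in\Delta$ put $q_t=\sum t_vv^2$. The set of tuples $(\psi(v)^2)_{v\in\sigma}$ has only finitely many minimal elements for the product order, by Dickson's lemma. Hence $\Delta$ has a triangulation with rational vertices such that, on each of its simplices, one $\psi$ minimizes all the forms $q_t$. For each vertex $t$ choose a line $F(t)\in\Omega_{D(q_t)}$; this is possible by Proposition \ref{squares}, which also shows that $Z$ is non-empty. We obtain a simplicial map $F:\Delta\to Z$.

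Let $t\in|Y|$ lie in a simplex of the triangulation with minimizer $\psi$. Then the support of $F(t)$ lies in $\Omega_\psi$, and by \eqref{minimum} so does the support of $t$. The inclusion of $Y$ is therefore linearly homotopic to $F|_Y$, which is null-homotopic.

The same argument applies to $Z(W)$ for each non-zero summand $W$. Forms of the prescribed parity on the members $W_i$ of a partial decomposition extend simultaneously to an element of $\Psi$. Hence $Z(\bW)$ is the join of the $Z(W_i)$, and is contractible. Now apply Lemma \ref{comparison}.
\end{proof}

\section{The homology of the intersections - the odd vectors}\label{odd}

From now on $\epsilon\ne0$, and elements of $\Psi$ are counted up to sign. Fix $\tau\subset\Psi$ with $1\le|\tau|\le6$. The set $\Omega_\tau$ consists of all lines in the common kernel of $\tau$, together with the set
\[
A=\{v\mid\psi(v)=\pm1\ \text{for all}\ \psi\in\tau\}
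\]
of odd lines. Put $c=3$ if $|\tau|\le4$ and $c=2$ otherwise, and let
\[
f(r)=\min(c,\lfloor r/2\rfloor).
\]
This section is devoted to the following estimate.

\begin{proposition}\label{oddbound}
One has $e(A,W)\ge f(\rk W)$ for every non-zero summand $W$.
\end{proposition}

Restricting $\tau$ to $W$, it suffices to treat $W=V$, and we may assume that $A$ spans.

\subsection{A cell complex}
A \emph{cell} is the set of lines of $A$ on which some positive definite form $g$ on $V_\R$ attains its minimum over $A$. The cells contained in a cell $\beta$ correspond to the faces of the polytope $P_\beta=\mathrm{conv}\{v^2\mid v\in\beta\}$. A non-empty intersection of cells is a cell. By adding to $g$ large multiples of a definite form on $V/W$, one sees that the cells contained in a summand $W$ are exactly the cells defined intrinsically in $W$. Likewise, the part of a cell in $W$ is empty or a cell.

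The \emph{degree} of a cell $\beta$ which spans $V$ is $\dim\mathrm{span}\{v^2\mid v\in\beta\}-r$. Put $D_\beta=\{\psi\in\Psi\mid\beta\subset\Omega_\psi\}$; this is a finite set containing $\tau$. The next lemma says that a cell of small degree has a large set $D_\beta$.

\begin{lemma}\label{dual}
Let $\beta$ be a spanning cell of degree $d$. Then $\beta=\Omega_{D_\beta}$, the set $D_\beta$ spans $V^*_\Q$, and
\begin{equation}\label{count}
\dim\mathrm{span}\{\psi^2\mid\psi\in D_\beta\}=\binom r2+1-d.
\end{equation}
Conversely, if $D\supset\tau$ is a finite spanning subset of $\Psi$ and $\Omega_D\ne\emptyset$, then $\Omega_D$ is a cell.
\end{lemma}

\begin{proof}
Put $q=\sum_{v\in\beta}v^2$. Then $D(q)=D_\beta$ by \eqref{minimum}. Let $T$ be the space of forms which are constant on $D_\beta$. All rational forms in $T$ close to $q$ have the same minimal points as $q$. By Proposition \ref{squares}, they are non-negative combinations of the $u^2$ with $u\in\Omega_{D_\beta}$. In particular these $u^2$ span $T$.

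Let $g$ define $\beta$, with minimum $1$, and choose $\psi\in\tau$. The form $g-\psi^2$ is non-negative on $\Omega_\tau$, and it vanishes there exactly on $\beta$. As a linear form on $T$ it is thus non-negative near $q$ and zero at $q$. Hence it vanishes on $T$, and $\Omega_{D_\beta}=\beta$. Since $\beta$ contains no even line, $D_\beta$ spans. Finally $\dim T=r+d$, and the forms vanishing on $D_\beta$ make up a hyperplane in $T$. This gives \eqref{count}.

For the converse take $g=\sum_{\psi\in D}\psi^2$.
\end{proof}

\begin{lemma}\label{model}
The homology $H_*(A,V)$ is that of a complex $\cC$ with one generator of degree $d$ for each connected cell of degree $d$. The boundary of a cell involves only its faces, and it is the simplicial boundary if $P_\beta$ is a simplex.
\end{lemma}

\begin{proof}
Let $Y$ be the complex of all subsets of cells. If $W$ contains a line of $A$, then $Y(W)$ is the nerve of the covering of the cone of definite forms on $W$ by the sets $\{g\mid v\ \text{is minimal for}\ g\}$. This covering is locally finite, and its members are closed and convex. So $Y(W)$ is contractible.

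Let $\beta_i$ be cells which span the members $W_i$ of a partial decomposition. Apply Lemma \ref{dual} in $W_i$, and let $g_i$ be the average of the $\psi^2$ with $\psi\in D_{\beta_i}\subset W_i^*$. It is definite, it is at least $1$ on every odd vector of $W_i$, and among these it equals $1$ exactly on $\beta_i$. An odd vector of $\bigoplus W_i$ has an odd component. Hence the orthogonal sum of the $g_i$ shows that $\bigcup\beta_i$ is a cell.

It follows that $Y(\bW)$ is the join of the $Y(W_i)$, and Lemma \ref{comparison} gives $H_*(Y,V)\cong H_*(A,V)$. It also follows that a simplex of $Y$ is connected if and only if the smallest cell containing it is connected. Filter $\cQ(Y,V)$ by the degree of that cell. The subsets of $\beta$ which lie in a proper face form a complex homotopy equivalent to $\partial P_\beta$. So the piece belonging to $\beta$ has homology $\Z$, placed in the degree of $\beta$, and $\cC$ is the resulting $E^1$-term.
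\end{proof}

\subsection{Cells of degree at most two}
A \emph{frame} is a set of $r$ independent lines $v_1,\dots,v_r$; its \emph{index} is that of $\sum\Z v_i$ in $V$. Call a frame \emph{exceptional} if $r=6$, its index is $2$, and $\frac12\sum v_i\in V$. Call a spanning cell \emph{unimodular} if all its frames have index $1$.

\begin{lemma}\label{frames}
In a spanning cell $\beta$ of degree at most $2$, every frame has index $1$ or is exceptional.
\end{lemma}

\begin{proof}
Let $L=\sum\Z v_i$, and suppose that $y=\frac1m\sum a_iv_i$ has order $m$ in $V/L$, where $m$ is a prime or $4$ and $0\le a_i<m$. Let $I$ be the set of $i$ with $a_i\ne0$. For $\psi\in D_\beta$, the signs $s_i=\psi(v_i)$ satisfy
\begin{equation}\label{congruence}
\sum_{i\in I}a_is_i\equiv m\,\epsilon(y)\pmod{2m}.
\end{equation}
Let $N$ be the number of pairs $\pm(s_i)_{i\in I}$ which occur. Changing a single sign destroys \eqref{congruence}, so $N\le2^{|I|-2}$. Since $D_\beta$ spans, $N\ge|I|$. By \eqref{count}, the matrices $(s_is_j)$ span a subspace of codimension at most $2$ in the space of symmetric matrices with constant diagonal. Passing to the rows and columns in $I$ gives $N\ge\binom{|I|}2-1$. These three inequalities exclude $|I|\le5$. Hence $|I|=r=6$ and $N\ge14$.

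So \eqref{congruence} has at least $28$ solutions, and four of them agree in $s_4,s_5,s_6$. No two of these four differ in just one sign. They are therefore obtained from one solution $s$ by changing an even number of the signs $s_1,s_2,s_3$. Thus $a_is_i+a_js_j\equiv0\pmod m$ for $1\le i<j\le3$, whence $2a_1\equiv0\pmod m$. This excludes odd $m$. It also excludes $m=4$, because the first paragraph, applied to $2y$, shows that all $a_i$ would be odd. Hence $\frac12\sum v_i$ represents the only non-zero class of $V/L$.
\end{proof}

\begin{lemma}\label{exceptional}
For $d\le2$, the group $H_d(\cC)$ is generated by cycles consisting of unimodular cells.
\end{lemma}

\begin{proof}
The cells without an exceptional frame form a subcomplex of $\cC$. By Lemma \ref{frames} it suffices to show that the quotient is exact in degrees at most $2$.

Let $F=\{v_1,\dots,v_6\}\subset A$ be exceptional, and let $D_F\supset\tau$ be the set of $\psi\in\Psi$ with $F\subset\Omega_\psi$. By \eqref{congruence}, it consists of the sign vectors with a prescribed product of signs. So $|D_F|=16$. For $\psi\in D_F$ put $y_\psi=\frac12\sum\psi(v_i)v_i\in V$. Then $\psi(y_\psi)=3$, and $\psi'(y_\psi)=\pm1$ for the other $\psi'\in D_F$. In particular, the sixteen forms $\psi^2$ are linearly independent.

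We claim that for $S\subset D_F$ with $|S|\le3$,
\[
\Omega_{D_F\setminus S}=F_S:=F\cup\{y_\psi\mid\psi\in S\}.
\]
Let $v=\sum x_iv_i$ belong to the left hand side. Suppose that $|x_i|+|x_j|>1$ for some $i\ne j$. Among the $32$ sign vectors there are eight disjoint couples, related by changing $s_i$ and $s_j$, whose values on $v$ differ by more than $2$. Then at least four elements of $D_F$ have $|\psi(v)|>1$, which is impossible. Hence $v\in F$, or all $x_i$ equal $\pm\frac12$. In the second case either $v=\pm y_\psi$, and then $\psi\in S$, or six elements of $D_F$ take the value $\pm2$ on $v$. This proves the claim.

By Lemma \ref{dual}, the cells of degree $d\le3$ which contain $F$ are exactly the sets $F_S$ with $|S|=d$ and $S\cap\tau=\emptyset$. They are connected, and the corresponding polytopes are simplices. A $j\times j$ matrix of signs, $1\le j\le3$, has determinant $0$ or $\pm2^{j-1}$. Hence every frame in $F_S$ other than $F$ has index $1$. In degrees at most $3$, the quotient complex is thus a direct sum, over the exceptional frames $F$, of augmented chain complexes of simplices on the non-empty sets $D_F\setminus\tau$.
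\end{proof}

\subsection{Proof of Proposition \ref{oddbound}}
We first describe the connected unimodular cells of degree $d\le2$. With respect to a frame in the cell, the other vectors have coordinates $0,\pm1$ and pairwise distinct supports of size at least two. Modulo $2$, the off-diagonal parts of their squares are the complete graphs on these supports. No two or three distinct complete graphs add up to zero. So any three of these squares are independent modulo the squares of the frame. It follows that the cell has exactly $r+d$ lines, and that $P_\beta$ is a simplex.

If $d=0$, then $r=1$. If $d=1$, there is a single relation, which reads $\sum v_i=0$ for suitable signs. If $d=2$, the relations have a totally unimodular basis, whose columns lie on three lines in $\Z^2$. So the vectors fall into three non-empty groups with equal sums, again for suitable signs. In other words, the cell is the set of edges of a graph on $r+1$ vertices, viewed as roots in $A_r\cong V$. This graph is a polygon if $d=1$, and a \emph{theta graph}, that is, three paths with common end points, if $d=2$. A set of roots is connected exactly when its graph is $2$-connected. As all vectors are odd, a polygon has even length, and the three paths of a theta graph have lengths of equal parity.

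By Lemma \ref{exceptional} we obtain $e(A,V)\ge1$ for $r\ge2$, and $e(A,V)\ge2$ for $r=4,6$.

Let $r=5$, and let $v_1+\dots+v_6=0$ be a hexagon. Each $\psi\in\tau$ divides the $v_i$ into two triples according to sign. There are ten divisions into triples, so one of them does not arise in this way; say it is $\{v_1,v_2,v_3\}$, $\{v_4,v_5,v_6\}$. Then $v_1+v_2+v_3\in A$. The hexagon with this diagonal has boundary $\pm$ the hexagon in $\cQ(A,V)$. Hence $e(A,V)\ge2$.

Finally let $r=6$ and $|\tau|\le4$. The theta graphs have paths of lengths $2,2,4$:
\[
a_1+a_2=b_1+b_2=c_1+c_2+c_3+c_4=s.
\]
Each of them is a cycle in $\cQ(A,V)$, and we must show that it is a boundary. The vector $s-c_i$ lies in $A$ unless some $\psi\in\pm\tau$ has $\psi(s)=2$ and $\psi(c_i)=-1$. Each $\psi$ excludes at most one $i$, and it excludes none if $\psi(s)=0$. If $s-c_4\in A$, say, we add this chord. Deleting any other edge from the enlarged graph destroys $2$-connectedness, so the theta graph is a boundary.

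In the remaining case $\tau=\{\psi_1,\dots,\psi_4\}$, where $\psi_i(s)=2$, and $\psi_i(c_j)=-1$ exactly for $i=j$. Then $\psi_i(a_1)=1$, so $u=c_1+c_2-a_1$ belongs to $A$. Add this chord. The boundary of the enlarged graph consists, with coefficients $\pm1$, of the given theta graph and of the two theta graphs
\begin{align*}
a_2-u&=c_3+c_4=b_1+b_2-c_1-c_2,\\
a_1+u&=c_1+c_2=b_1+b_2-c_3-c_4.
\end{align*}
In each of these, the common sum is annihilated by two elements of $\tau$. So both are boundaries, by the previous case. \qed

\section{Generation by root classes}\label{assembly}

We now add the even lines, and then run through the \v Cech spectral sequence of the covering.

\subsection{Intersections of large rank}
Let $U_\tau\subset V$ be the common kernel of $\tau$.

\begin{lemma}\label{large}
If $|\tau|\le6$ and $\rk U_\tau\le2$, then $e(\Omega_\tau,V)\ge f(r)$.
\end{lemma}

\begin{proof}
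Enumerate the lines of $U_\tau$ so that each one, except the first, forms a basis of $U_\tau$ together with an earlier one. This is possible because the Farey graph is connected. We show that $e(A\cup\Theta,W)\ge f(\rk W)$ for every initial segment $\Theta$ and every non-zero summand $W$, by induction on $\rk W$. Rank one is trivial, and for $\Theta=\emptyset$ this is Proposition \ref{oddbound}.

Suppose that the next line $w$ lies in $W$. Choose a complement $W^0$ of $w$ in $W$. If $W$ contains an earlier line, then it contains $U_\tau$, and we choose $W^0$ so as to contain an earlier line which forms a basis of $U_\tau$ with $w$. The set $A$ is invariant under translation by $w$. Hence the lines of $A\cup\Theta$ in $W^0$ have the same image in $W/w$ as those in $W$. By \eqref{split} and induction, $e(\cK(U))\ge1+f(\rk U)$. Since $\sum_i(1+f(u_i))\ge f(1+\sum_iu_i)$, Lemma \ref{adding}(1) completes the step.
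\end{proof}

\subsection{Intersections of small rank}
Call $\tau$ \emph{special} if $\rk V/U_\tau=3$ and the image of $A$ in $V/U_\tau$ consists of four lines $a_0,\dots,a_3$ with $\sum a_i=0$, any three of which form a basis. Up to sign there are only three linear forms with values $\pm1$ on the $a_i$. Thus $\tau=\{\psi_1,\psi_2,\psi_3\}$, where $\psi_i$ equals $1$ on $a_0$ and $a_i$, and $-1$ on the other two vectors.

\begin{lemma}\label{small}
Suppose that $k=\rk V/U_\tau\le3$ and that $\tau$ is not special. Then $e(\Omega_\tau,V)\ge r-1$.
\end{lemma}

\begin{proof}
We may assume that the image $\bar A$ of $A$ spans $V/U_\tau$, since otherwise the complex is zero. A choice of $k$ independent elements of $\tau$ embeds $V/U_\tau$ in the lattice of vectors in $\Z^k$ whose coordinates have equal parity, and maps $\bar A$ to sign vectors. There are $2^{k-1}$ lines of sign vectors, and for $k\le3$ any $k$ of them form a basis of that lattice. As $\tau$ is not special, $\bar A$ is a basis of $V/U_\tau$. Apply Lemma \ref{modular}, taking for $\theta$ a coordinate with respect to this basis.
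\end{proof}

\begin{lemma}\label{special}
Let $\tau$ be special. There are sets $\Omega'_\rho\subset\Omega_\rho$, for $\emptyset\ne\rho\subset\tau$, such that
\begin{enumerate}
\item $\Omega'_\tau=\Omega_\tau$, and $\Omega'_\rho\subset\Omega'_{\rho'}$ whenever $\rho'\subset\rho$;
\item $e(\Omega'_\rho,V)\ge r-1$ for $\rho\ne\tau$;
\item there is one non-zero $\theta\in V^*$ with $|\theta|\le1$ on all the $\Omega'_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_i=a_0+a_i$ for $i=1,2,3$, so that $\psi_j(d_i)=2\delta_{ij}$. Let $\Omega'_\rho$ consist of $\Omega_\tau$ and all vectors which map to some $d_i$ with $\psi_i\notin\rho$. Then $\Omega'_\rho\subset\Omega_\rho$, and (1) holds.

Let $\theta$ take the values $1,-1,0,0$ on $a_0,a_1,a_2,a_3$. Its values on the $d_i$ are $0,1,1$, which gives (3). For (2) we may assume by symmetry that $\rho=\{\psi_2,\psi_3\}$ or $\rho=\{\psi_3\}$. The vectors with $\theta=1$ then lie over $a_0,-a_1$ in the first case, and over $a_0,-a_1,d_2$ in the second. The differences of these classes are $\pm d_1$ in the first case, and $\pm d_1,\pm a_2,\pm a_3$ in the second. So Lemma \ref{modular} applies.
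\end{proof}

\subsection{Proof of Theorem \ref{generation}}
Consider the \v Cech double complex
\[
C_{p,d}=\bigoplus_{\tau\subset\Psi,\ |\tau|=p+1}\cQ(\Omega_\tau,V)_d.
\]
It resolves $\cQ(Z,V)$. By Proposition \ref{cover}, every class in $H_{r-1}(\cQ(V))$ is therefore the image of a cycle $z$ of total degree $r-1$. Let $p$ be maximal such that $z$ has a non-zero component $z_\tau$ with $|\tau|=p+1$. Each such $z_\tau$ is a cycle of degree $r-1-p$ in $\cQ(\Omega_\tau,V)$; in particular $|\tau|\le6$. We show that, if $p\ge1$, these components can be removed without changing the image of $z$ modulo root classes. If $z_\tau$ is a boundary, it can be removed by subtracting a total boundary.

Suppose that $\rk V/U_\tau\ge4$. Then $p\ge3$, $r\ge 4$ and $\rk U_\tau\le2$. If $p=3$, then $r-1-p<\lfloor r/2\rfloor=f(r)$. If $p\ge4$, then $r-1-p\le1<f(r)$. So $z_\tau$ is a boundary by Lemma \ref{large}.

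If $\rk V/U_\tau\le3$ and $\tau$ is not special, then $z_\tau$ is a boundary by Lemma \ref{small}.

If $\tau$ is special, then $p=2$. The complexes $\cQ(\Omega'_\rho,V)$ of Lemma \ref{special} form a double subcomplex of $C$. In it, $z_\tau$ extends to a total cycle $z'$, because the obstructions lie in the groups $H_{r-3}(\Omega'_\rho,V)$ with $|\rho|=2$ and $H_{r-2}(\Omega'_\rho,V)$ with $|\rho|=1$, which vanish. The image of $z'$ in $\cQ(V)$ involves only lines with $|\theta|\le1$. By Corollary \ref{heightone} it represents a sum of root classes. We replace $z$ by $z-z'$.

After finitely many steps we reach $p=0$. Then $z$ is a sum of cycles in the complexes $\cQ(\Omega_\psi,V)$, and Corollary \ref{heightone} applies once more. \qed

\section{The cohomology near the top degree}\label{applications}

Theorems \ref{reduction} and \ref{generation} give
\begin{equation}\label{final}
e(\cQ(\Z^n))\ge\min(n-1,6)\qquad\text{for all }n\ge1.
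\end{equation}
Together with Lemma \ref{CB} and the Hurewicz theorem, this proves Theorem \ref{main}.

\subsection{Arbitrary coefficients}
The stabilizer of a finite spanning set of lines is finite. So if $\Gamma$ is torsion-free, then $0\to\cD\to\cS\to\cQ(\Z^n)\to0$ is a sequence of complexes of free $\Z\Gamma$-modules. By \eqref{final}, the complex $\cQ(\Z^n)\otimes_\Gamma M$ is exact in degrees at most $\min(n-2,5)$. In view of \eqref{duality}, this proves Corollary \ref{cohomology}(1).

\subsection{The full modular group}
The orders of the finite subgroups of $GL_n(\Z)$ involve only primes at most $n+1$. After inverting these primes, \eqref{duality} holds for $SL_n(\Z)$, and the groups involved are finitely generated. By the universal coefficient theorem and Shapiro's lemma, Corollary \ref{cohomology}(2) reduces to the following assertion. If $k$ is a field in which $(n+1)!\ne0$ and $\chi\in\{1,\det\}$, then
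\[
H_i\bigl((\cS\otimes k_\chi)_{GL_n(\Z)}\bigr)=0\qquad\text{for }i\le\min(n-2,5).
\]

Filter this complex by the number of components. For $r\le n$ put $q_r=(\cQ(\Z^r)\otimes k_\chi)_{GL_r(\Z)}$. The homology of the graded complex is spanned by products of classes in groups $H_{d_j}(q_{r_j})$ with $\sum r_j=n$, the degree being $\sum d_j$. Interchanging two factors of rank $r$ with $l$ lines each introduces the sign $(-1)^l$ if $\chi=1$, and $(-1)^{l+r}$ if $\chi=\det$. By \eqref{final}, a non-zero product of degree at most $5$ has $r_j\le6$ and $d_j\ge r_j-1$ for all $j$.

We examine the case $d_j=r_j-1$. By Theorem \ref{generation}, the group $H_{r-1}(q_r)$ is a quotient of the coinvariants of $H_{r-1}(K(X),\Z^r)\otimes k_\chi$ under the Weyl group $S_{r+1}$. For $r\ge2$, the complex $\cQ(K(X),\Z^r)$ is the complex of $2$-connected graphs on $r+1$ vertices. By \cite[Theorems 3.1 and 4.1]{BBLSW}, its homology is free abelian, with character $\mathrm{Ind}_{S_r}^{S_{r+1}}\mathrm{lie}_r-\mathrm{lie}_{r+1}$. Here $\mathrm{lie}_r$ is induced from a faithful character of the group generated by an $r$-cycle. For $r\ge3$, Frobenius reciprocity shows that neither the trivial character nor the sign character occurs. Hence $H_{r-1}(q_r)=0$ for $3\le r\le6$.

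The group $H_0(q_1)$ is generated by one line, and it vanishes if $\chi=\det$. The group $H_1(q_2)$ is generated by one triangle, and it vanishes if $\chi=1$. For either $\chi$ there is thus at most one class with $d=r-1$, up to scalars, and by the sign rule its square is zero. A non-zero product of degree at most $5$ therefore has degree at least $n-1$. This proves Corollary \ref{cohomology}(2). \qed

\section{Comparison with prior work and extensions}\label{conclude}

\subsection{Resolutions of the Steinberg module}
The exactness of $\cQ(\Z^n)$ in degree $0$ is a form of the theorem of Ash and Rudolph \cite{AR}. Degree $1$ is closely related to Bykovski\u\i's presentation \cite{By}, \cite{CP}, and degree $2$ to the partial resolution of Br\"uck, Miller, Patzt, Sroka and Wilson \cite{BMPSW}. Miller, Patzt and Wilson \cite{MPW} proved Rognes' conjecture for fields, and they related it in general to the Koszul property of the Steinberg monoid of \cite{MNP}.

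The filtration by the size of a linear form, used in the proof of Theorem \ref{reduction}, goes back to Maazen \cite{Ma} and is the main tool of \cite{CP} and \cite{BMPSW}. Its well-known difficulty is that division with remainder does not respect linear relations. Root systems of type $A$ do not suffer from this difficulty, and Lemma \ref{adding} shows that only generators of a single homology group have to be lifted. That lemma is an integral version of deletion and contraction for Orlik--Solomon algebras, and Lemma \ref{modular} is modelled on the theory of modular flats; see \cite{OT}. Over a field, the counterpart of $(\mathrm G_r)$ is the generation by Steinberg polylogarithms established in \cite{CRR}. The descent in Proposition \ref{squares} follows the study of extreme rays by Erdahl \cite{Er}.

\subsection{Vanishing theorems}
With rational coefficients, Corollary \ref{cohomology}(2) is part of a conjecture of Church, Farb and Putman \cite{CFP}. Deng \cite{De} has recently given a proof of that conjecture in all codimensions by automorphic methods. Those methods do not detect torsion, and they do not address part (1) of the corollary.

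For $8\le n\le11$, some of the groups in part (2) were computed by an enumeration of Voronoi cells in \cite{DEKM}, where $K_8(\Z)=0$ is deduced. The corollary also covers the groups $H_{13-n}(GL_n(\Z),\St_n)$, $8\le n\le13$, which enter the corresponding approach to $K_{12}(\Z)$. That group has very recently been determined, see \cite[Section 1]{BMP}, and we claim nothing new about it. The only computer-assisted result used in our proofs is the classification in \cite{DD}.

\subsection{Higher ranks}
By Theorem \ref{reduction}, a counterexample to Rognes' conjecture for $\Z$ in rank $n$ would force $(\mathrm G_r)$ to fail for some $r$ with $7\le r<n$. Our proof of $(\mathrm G_r)$ meets two obstacles in rank seven. The Gosset polytope with $56$ vertices is extreme and centrally symmetric, so Proposition \ref{squares} is no longer true. Moreover, the bound $\lfloor r/2\rfloor$ no longer suffices for the fourfold intersections. Whether $(\mathrm G_7)$ holds remains open.

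\begin{thebibliography}{BBLSW}

\bibitem[AR]{AR} A. Ash and L. Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. \textbf{55} (1979), 241--250.

\bibitem[BBLSW]{BBLSW} E. Babson, A. Bj\"orner, S. Linusson, J. Shareshian and V. Welker, \emph{Complexes of not $i$-connected graphs}, Topology \textbf{38} (1999), 271--299.

\bibitem[BS]{BS} A. Borel and J-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[BMPSW]{BMPSW} B. Br\"uck, J. Miller, P. Patzt, R. J. Sroka and J. C. H. Wilson, \emph{On the codimension-two cohomology of $SL_n(\Z)$}, Adv. Math. \textbf{451} (2024).

\bibitem[BMP]{BMP} B. Br\"uck, J. Miller and K. I. Piterman, \emph{Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.

\bibitem[BPW]{BPW} B. Br\"uck, K. I. Piterman and V. Welker, \emph{The common basis complex and the partial decomposition poset}, arXiv:2402.10484.

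\bibitem[By]{By} V. A. Bykovski\u\i, \emph{Generating elements of the annihilating ideal for modular symbols}, Funct. Anal. Appl. \textbf{37} (2003), 263--272.

\bibitem[CRR]{CRR} S. Charlton, D. Radchenko and D. Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, preprint, 2025.

\bibitem[CFP]{CFP} T. Church, B. Farb and A. Putman, \emph{A stability conjecture for the unstable cohomology of $SL_n\Z$, mapping class groups, and $\mathrm{Aut}(F_n)$}, arXiv:1208.3216.

\bibitem[CP]{CP} T. Church and A. Putman, \emph{The codimension-one cohomology of $SL_n\Z$}, Geom. Topol. \textbf{21} (2017), 999--1032.

\bibitem[De]{De} T. Deng, \emph{Vanishing near the virtual cohomological dimension of $SL_n(\Z)$}, arXiv:2610.39960.

\bibitem[DD]{DD} M. Deza and M. Dutour, \emph{The hypermetric cone on seven vertices}, Experiment. Math. \textbf{12} (2003), 433--440.

\bibitem[DEKM]{DEKM} M. Dutour Sikiri\'c, P. Elbaz-Vincent, A. Kupers and J. Martinet, \emph{Voronoi complexes in higher dimensions, cohomology of $GL_N(\Z)$ for $N\ge8$ and the triviality of $K_8(\Z)$}, arXiv:1910.11598.

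\bibitem[Er]{Er} R. Erdahl, \emph{A cone of inhomogeneous second-order polynomials}, Discrete Comput. Geom. \textbf{8} (1992), 387--416.

\bibitem[LS]{LS} R. Lee and R. H. Szczarba, \emph{On the homology and cohomology of congruence subgroups}, Invent. Math. \textbf{33} (1976), 15--53.

\bibitem[Ma]{Ma} H. Maazen, \emph{Homology stability for the general linear group}, thesis, Utrecht, 1979.

\bibitem[MNP]{MNP} J. Miller, R. Nagpal and P. Patzt, \emph{Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. \textbf{156} (2020), 822--861.

\bibitem[MPW]{MPW} J. Miller, P. Patzt and J. C. H. Wilson, \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Ro]{Ro} J. Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology \textbf{31} (1992), 813--845.

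\bibitem[Sch]{Sch} J. Schwermer, \emph{Eisenstein series and the top degree cohomology of arithmetic subgroups of $SL_n/\Q$}, arXiv preprint, March 2020.

\end{thebibliography}

\end{document}
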